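\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ev}{Ev}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}

\title{No Commoners: Strategy-proofness, Symmetry and Welfare\\ in Two-sided Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how well a matching mechanism can serve both sides of a market when it must be strategy-proof for both. With $n$ men, $n$ women and uniformly random preferences, serial dictatorships and the royalty mechanisms of Bade and Root give the average agent a partner of rank about $n/4$ at best. Deferred acceptance, which one side can manipulate, achieves order $n/\log n$. No mechanism at all does better than order $\sqrt n$. We construct a random mechanism that is exactly strategy-proof for all agents at all profiles, treats all agents and both sides identically, and gives every agent an expected rank of $n^{1/2+o(1)}$. Two-sided strategy-proofness and full symmetry therefore cost nothing in the exponent. The welfare bound extends to correlated preferences drawn from any known logit model with bounded weights.
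\end{abstract}

\section{Introduction}

In the marriage market of Gale and Shapley (1962) both sides have preferences, and a designer who wants to use them must first elicit them. Roth (1982) proved that no stable mechanism makes truthful reporting a dominant strategy for everyone. This leaves the question of what a designer can achieve if she insists on dominant strategies.

Bade and Root (2023) give an answer for deterministic mechanisms that are group strategy-proof, efficient and gender-neutral. All such mechanisms are ``royalty mechanisms.'' In each round one man and one woman are made royals, and they either marry each other or pick their favorite commoners. The commoners are not consulted. So the two sides are treated alike, but in a typical couple one spouse is still treated as an object. The same is true of serial dictatorship. Drawing the roles by lottery only changes who the objects are.

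This is costly. When preferences are uniformly random, an agent who is not consulted expects a partner from the middle of her list, so the average rank is at least about $n/4$. Deferred acceptance gives the proposing side an average rank of about $\log n$ and the other side about $n/\log n$ (Pittel, 1989). Yet the same market typically has a matching in which both sides have average rank about $\sqrt n$ (Pittel, 1992). To find such a matching a mechanism has to pair agents who like \emph{each other}, and this is just what invites an agent to feign interest in those who are interested in her.

We show that this obstacle can be overcome. For every $\varepsilon>0$ and all large $n$ there is a fully symmetric, strategy-proof random mechanism under which every agent has expected rank at most $n^{1/2+\varepsilon}$. The exponent $1/2$ is optimal even without incentive constraints. Strategy-proofness is meant in the strong sense: whatever the others report, the lottery an agent gets from the truth first-order stochastically dominates the lottery she gets from any lie. The distribution of preferences matters only for the welfare bound.

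To our knowledge no mechanism that is strategy-proof for both sides was previously known to achieve an average rank of $o(n)$. The literature on large markets shows that stable mechanisms are \emph{approximately} incentive compatible under assumptions on preferences (Immorlica and Mahdian, 2005; Kojima and Pathak, 2009; Lee, 2017). Ravindranath et al.\ (2021) use neural networks to find mechanisms that are approximately strategy-proof and approximately stable. The closest work with exact incentives on both sides concerns blocking pairs. Sugano (2025) minimizes instability in small markets by linear programming. Kuwahara and Sugano (2026) show that in a large balanced market every deterministic weakly group strategy-proof mechanism has about $n^2/2$ or more blocking pairs at some profile.

Our construction starts from the fact that stable matching is strategy-proof for everyone when the permitted pairs form a tree (P\'apai, 2004; see also Kuwahara and Sugano, 2026). On a tree, match probabilities obey a recursion of the kind used in the cavity method for random assignment (Aldous, 2001). We write down this recursion for the whole market and delete every term in which an agent occurs twice. The result satisfies all the equalities implied by strategy-proofness, but its ``probabilities'' can be negative. We prove that they are nearly nonnegative at typical profiles, and remain so if a few agents are replaced by arbitrary others. This step borrows color-coding from Alon, Yuster and Zwick (1995) and the truncation of power series from Barvinok (2016).

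To handle the remaining profiles we run the mechanism on a random quarter of the market and let the other agents' reports decide whether to switch it off. The idea of letting one sample set the rules for another comes from random sampling auctions (Goldberg, Hartline and Wright, 2001). Here the switch has to work at \emph{every} profile. We prove that it does with an elementary inequality modeled on reverse hypercontractivity (Borell, 1982; Mossel, Oleszkiewicz and Sen, 2013).

Section \ref{sec:prelim} gives the definitions. Section \ref{sec:results} states the results and defines the mechanism. Section \ref{sec:axioms} proves the lower bounds and discusses the axioms. The remaining proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

There are $n$ men and $n$ women. Each agent $i$ has a strict preference $\succ_i$ over the other side. Let $U_i(j)$ be the set of partners whom $i$ prefers to $j$. The \textbf{rank} of $j$ for $i$ is $|U_i(j)|+1$. A \textbf{matching} pairs every man with a different woman. A \textbf{mechanism} maps each preference profile to a lottery over matchings, and $p(i,j)=p(j,i)$ denotes the probability that $i$ and $j$ are matched.

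A mechanism is \textbf{strategy-proof} if there is no profile, agent and $k$ such that a misreport raises the probability that the agent gets one of her $k$ favorite partners. A \textbf{relabeling} is a permutation of the $2n$ agents that either preserves the two sides or exchanges them. A mechanism is \textbf{invariant} under a relabeling if relabeling the profile relabels the lottery in the same way. It is \textbf{fully symmetric} if it is invariant under all relabelings.

Fix $\beta\geq1$. A \textbf{logit market} is given by weights $a_{ij}\in[1/\beta,\beta]$ for all ordered pairs of agents on opposite sides. Agent $i$ builds her ranking from the top by sampling partners without replacement, with probabilities proportional to $a_{ij}$. Different agents sample independently. Equivalently, $i$ ranks partners in increasing order of independent exponential \textbf{scores} with rates proportional to $a_{ij}$. The weights can express both common popularity and individual affinity; see Ashlagi, Braverman and Zhao (2023) for stable matchings in such markets. In the \textbf{uniform market} all weights equal $1$.

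It is useful to separate the equalities in the definition of a strategy-proof mechanism from the inequalities.

\begin{definition}
A \textbf{signed mechanism} maps each profile to a real matrix $p$ whose rows and columns sum to $1$, subject to the following condition. For each agent $i$ and each $\succ_{-i}$ there is a function $G$ on sets of partners, called $i$'s \textbf{potential}, such that for every report of $i$ and every $j$,
\[
p(i,j)=G(U)-G(U\cup\{j\}),\qquad\text{where }U=U_i(j).
\]
If $i$ ranks $j'$ immediately below $j$, we call
\[
G(U)-G(U\cup\{j\})-G(U\cup\{j'\})+G(U\cup\{j,j'\})
\]
a \textbf{margin} of $p$ at this profile.
\end{definition}

Entries that do not depend on $i$'s report have an additive potential, so they contribute nothing to her margins. The following criterion is essentially due to Gibbard (1977).

\begin{lemma}\label{lem:local}
A signed mechanism whose entries and margins are nonnegative at all profiles is the matrix of match probabilities of a strategy-proof mechanism.
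\end{lemma}

\begin{proof}
By the Birkhoff--von Neumann theorem each matrix comes from a lottery over matchings. If $i$ raises $j'$ above its immediate predecessor $j$, then probability equal to the margin moves from $j$ to $j'$, and her other entries do not change. Any report can be turned into the truth by adjacent swaps that each raise the truly preferred partner. Each such swap weakly improves her lottery.
\end{proof}

\begin{example}\label{ex:strict}
Draw one agent and two of her possible partners uniformly at random. Match her with the one she prefers, and match everyone else uniformly at random. Call the resulting matrix $p^\circ$. An agent who is offered $\{j,j'\}$ has the potential $G(U)=\mathbf 1[U\cap\{j,j'\}=\emptyset]$, and no other report is used. So $p^\circ$ is a signed mechanism with all margins at least $\big(2n\binom n2\big)^{-1}\geq n^{-3}$. For $n\geq4$ all its entries are at least $(n-2)/n^2\geq 1/(2n)$.
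\end{example}

\section{Results and Approach}\label{sec:results}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and $\beta\geq1$ there is an $n_0$ such that every logit market with $n\geq n_0$ has a strategy-proof mechanism under which each agent's expected rank of her partner is at most $n^{1/2+\varepsilon}$. The mechanism is invariant under all relabelings that preserve the weights. In particular, for the uniform market it is fully symmetric.
\end{theorem}

The next result supplies the benchmarks. Average ranks are taken over all $2n$ agents.

\begin{theorem}\label{thm:lower}
\begin{itemize}
\item[a)] In a logit market every mechanism, strategy-proof or not, has expected average rank at least $3\sqrt n/(32\beta^2)$.
\item[b)] In the uniform market every fixed lottery over royalty mechanisms and serial dictatorships has expected average rank at least $n/4-O(\log n)$.
\end{itemize}
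\end{theorem}

\begin{corollary}
In the uniform market the least expected average rank of a fully symmetric, strategy-proof mechanism is $n^{1/2+o(1)}$.
\end{corollary}

Theorem \ref{thm:main} carries over to one-sided matching, where each of $n$ agents ranks all the others and the option of staying single. There Bade and Root (2023) show that group strategy-proofness and efficiency lead to sequential dictatorship.

\begin{corollary}
For every $\varepsilon>0$ and all large $n$ there is a strategy-proof one-sided mechanism, invariant under all permutations of the agents, that gives each agent expected rank at most $n^{1/2+\varepsilon}$ under uniformly random preferences.
\end{corollary}

\begin{proof}
Split the agents at random into two sides of size $k=\lfloor n/2\rfloor$, leaving one agent single if $n$ is odd. Apply Theorem \ref{thm:main} with $\varepsilon/2$. A partner of rank $r$ within her side has expected overall rank $r(n+1)/(k+1)\leq2r$. The chance of being left single adds at most $1$ to the expected rank.
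\end{proof}

We now define the mechanism. Fix $\varepsilon\in(0,1/8]$. We prove the bound $n^{1/2+3\varepsilon}$, which suffices. Set
\[
N=\lfloor n/8\rfloor,\qquad K=N^{1/2-\varepsilon},\qquad q=K^2/N=N^{-2\varepsilon},\qquad B=\lceil50\log_2N\rceil,\qquad t=\lceil\log^3N\rceil .
\]
Let $c_{ij}=1/a_{ij}$ and $q_{ij}=q_{ji}=q\,c_{ij}c_{ji}$. We scale the scores $x_{ij}$ to have rates $a_{ij}/K$. The scores appear only in the analysis; the mechanism sees only rankings. Throughout, $N$ is large and implied constants depend only on $\varepsilon$ and $\beta$.

\subsection{A signed mechanism}

Consider a smaller market with $2N$ men and $2N$ women. Divide it into a \textbf{core} $V=V_M\cup V_W$ and a \textbf{reserve} $Y$, each with $N$ men and $N$ women. Sums over an agent's partners always range over the opposite side.

We compute in the commutative algebra
\[
\mathcal A=\mathbb R[\lambda,(\zeta_v)_{v\in V}]\big/\big(\lambda^{B+1},\ \zeta_v^2\text{ for }v\in V\big).
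\]
Its basis consists of the monomials $\lambda^k\zeta^S$ with $k\leq B$ and $S\subset V$, where $\zeta^S=\prod_{v\in S}\zeta_v$. Let $\ev:\mathcal A\to\mathbb R$ be the linear map that sends each basis monomial to $1$.

\begin{definition}
For core agents $z,u$ on opposite sides, the \textbf{message} $X_{zu}\in\mathcal A$ is defined by
\begin{equation}\label{eq:message}
X_{zu}=s_z\big[(1-\lambda)A_z(U_z(u))+\lambda\Pi_z(U_z(u))\big],
\end{equation}
where
\[
A_z(U)=\exp\Big(-\frac KN\sum_{j\in U\cap Y}c_{zj}\Big),\qquad
\Pi_z(U)=\prod_{v\in U\cap V}(1-q_{vz}\zeta_vX_{vz}).
\]
For a man $z$ the factor $s_z$ equals
\[
s_M=1-\lambda+\lambda\frac K{N^2}\sum_{v\in V_W}\sum_{u\in V_M}c_{vu}\zeta_vX_{vu}.
\]
For a woman it equals $s_W$, which is defined with the sides exchanged. We write $\kappa=s_M^{-1}$.
\end{definition}

Messages enter the right side of (\ref{eq:message}) only in multiples of $\lambda$. So the equations have a unique solution, found one power of $\lambda$ at a time. The inverse $\kappa$ exists because $s_M-1$ is nilpotent.

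To interpret the definition, put $\lambda$, $s_z$ and all $\zeta_v$ equal to $1$ and suppose that each pair $v,z$ is introduced with probability $q_{vz}$. Then $X_{zu}$ plays the role of the probability that $z$ has no offer better than $u$. The number $A_z$ is a first guess at this probability, and $\lambda$ counts how often the guess is refined. The factors $s_M$ and $s_W$ keep errors common to a whole side from accumulating. The relation $\zeta_z^2=0$ keeps $z$'s report from feeding back into her own offers.

For $z\in V$ define
\begin{equation}\label{eq:potential}
G_z(U)=\ev\Big(\kappa\zeta_zs_z\Big[(1-\lambda)A_z(U)\Big(1-\sum_{v\in U\cap V}q_{vz}\zeta_vX_{vz}\Big)+\lambda\Pi_z(U)\Big]\Big).
\end{equation}
We build a matrix in three steps.
\begin{quote}
\textbf{Step 1:} Give each pair $(z,j)$ with $z\in V$ the entry $G_z(U_z(j))-G_z(U_z(j)\cup\{j\})$. Let $r_z$ be the sum of $z$'s entries.

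\textbf{Step 2:} Add $(1-r_z)/N$ to each entry $(z,j)$ with $z\in V$ and $j\in Y$. For $j\in Y$ let $d_j$ be the resulting sum of $j$'s entries with core agents.

\textbf{Step 3:} Give each reserve pair $(j,j')$ the entry $d/N^2-(d_j+d_{j'})/N$, where $d$ is the sum of $d_j$ over the reserve men.
\end{quote}
Repeat the construction with the roles of core and reserve exchanged. Let $H$ be the sum of the two matrices.

\begin{lemma}\label{lem:signed}
$H$ is a signed mechanism.
\end{lemma}

\begin{proof}
For a core pair $z,u$, Step 1 gives
\begin{equation}\label{eq:entry}
q_{zu}\ev(\kappa\zeta_z\zeta_uX_{zu}X_{uz}).
\end{equation}
This is symmetric in $z$ and $u$, so the entry is well defined.

Modulo $\zeta_z$, the elements $\zeta_vX_{vu}$ are determined by a recursion in which $z$'s report does not occur. So $\zeta_z$ times any polynomial in $\lambda$ and these elements is independent of $z$'s report. In particular $G_z$ and $r_z$ are independent of it. No report of a reserve agent is used. Hence every agent has a potential.

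After Step 2 each core agent's entries sum to $1$. The sum of $d_j$ over either side of the reserve is therefore $N$ minus the total of the core entries, so both sums equal $d$. After Step 3 each reserve agent's entries then sum to $0$. Every agent is in the core in exactly one of the two matrices.
\end{proof}

An \textbf{instance} consists of weights in $[1/\beta,\beta]$ and a profile for these $4N$ agents. The \textbf{distance} between two instances is the least number of agents whose deletion makes them coincide. Deleting an agent removes her ranking, her place in all other rankings and all weights that involve her. An instance is \textbf{bad} if $H$ has an entry below $-N^{-3/2+\varepsilon}$ or a margin below $-N^{-10}$ there. The main estimate, proved in Appendices \ref{app:color} and \ref{app:robust}, is the following.

\begin{lemma}\label{lem:robust}
\begin{itemize}
\item[a)] At every instance all entries and margins of $H$ are at most $\exp(O(\log^2N))$ in absolute value.
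\item[b)] Fix any weights. With probability at least $1-2\exp(-N^{\varepsilon/4})$ over the scores, no instance within distance $t$ of the realized one is bad, and at the realized instance $|H(i,j)|\leq N^{-3/2+\varepsilon}$ whenever $x_{ij}>B$.
\end{itemize}
\end{lemma}

\subsection{The audit}

We cannot simply switch $H$ off at bad instances, since an agent could then operate the switch with her report. We give the switch to other agents instead.

Return to the market with $n$ agents per side. On each side draw $2N$ disjoint groups of four agents uniformly at random, one group for each position in the smaller market. A \textbf{selection} $\omega$ picks one agent from every group, and so determines an instance $I(\omega)$ by restriction. Let $\delta(\omega)$ be the distance from $I(\omega)$ to the nearest bad instance, or $t$ if there is none within distance $t$. Put $F(\omega)=2^{-\delta(\omega)}$. Let $\mathcal TF(\omega)$ be the average of $F$ over all selections that differ from $\omega$ in \emph{every} group.

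\begin{definition}
The selection $\omega$ \textbf{passes the audit} if $\mathcal TF(\omega)\leq2^{-t/2}$.
\end{definition}

Whether $\omega$ passes does not depend on the report of any selected agent. Even so, the audit almost never admits a bad instance.

\begin{lemma}\label{lem:audit}
For every profile and every choice of groups, the probability that a uniformly random selection $\omega$ passes the audit while $I(\omega)$ is bad is at most $2^{-t/6}$.
\end{lemma}

Let $H^\omega$ equal $H$ at $I(\omega)$ if $\omega$ passes, and the constant matrix $1/(2N)$ otherwise. Extend it by zeros to the agents who are not selected. Our mechanism is
\begin{equation}\label{eq:final}
p=(1-\gamma)\frac n{2N}\,\EE[H^\omega]+\gamma\,p^\circ,\qquad\gamma=n^{-1/2+2\varepsilon},
\end{equation}
where the expectation is over the groups and the selection. The small weight on $p^\circ$ covers the negative entries and margins that survive the audit. Lemma \ref{lem:audit} and Theorem \ref{thm:main} are proved in Appendix \ref{app:main}.

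\section{The axioms}\label{sec:axioms}

Dropping strategy-proofness and symmetry does not improve the exponent in Theorem \ref{thm:main}, while symmetrizing royalty mechanisms or serial dictatorships leaves the average rank linear in $n$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
a) Let $k=\lfloor\sqrt n/(4\beta^2)\rfloor$. Each of $i$'s first $k$ draws equals a given $j$ with probability at most $2\beta^2/n$. So the expected number of pairs who rank each other in their top $k$ is at most $4\beta^4k^2\leq n/4$. In expectation at least $3n/4$ couples therefore contain an agent whose partner has rank at least $k+1$. The expected average rank is at least $3(k+1)/8$.

b) Until at most two couples remain, a royalty mechanism names two royals as a function of the earlier matches. They marry each other only if one is the other's favorite remaining partner. With $k$ couples left this has probability at most $2/k$, so it happens $O(\log n)$ times in expectation. In any other round the royals pick two commoners. The event that a given agent is picked as a commoner by a given royal is independent of her ranking. So $n-O(\log n)$ agents are picked in expectation, each with conditional expected rank $(n+1)/2$. In a serial dictatorship the same holds for the $n$ agents who are picked. Dividing by $2n$ gives the bound, which is preserved by lotteries.
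\end{proof}

Our requirements differ from those of Bade and Root (2023) in three ways. We allow lotteries, which makes full symmetry possible. We rule out manipulation by individuals and not by groups. And we ask for efficiency in the limit and not exactly: by Markov's inequality, the expected share of agents whom any other matching could move up by one percent of their list is $O(n^{-1/2+\varepsilon})$. We do not claim that the realized matching is Pareto efficient. Whether the bound of Theorem \ref{thm:main} is compatible with exact ex-post efficiency, or attainable deterministically, is left open.

Theorem \ref{thm:main} is a statement about what incentives permit. The threshold $n_0$ from our proof is very large, and we do not give a polynomial-time method for evaluating (\ref{eq:final}).

\section*{References}
{\footnotesize
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
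\item Aldous, D. (2001): ``The $\zeta(2)$ limit in the random assignment problem,'' \emph{Random Structures \& Algorithms}, 18.
\item Alon, N., R. Yuster and U. Zwick (1995): ``Color-coding,'' \emph{Journal of the ACM}, 42.
\item Ashlagi, I., M. Braverman and G. Zhao (2023): ``Welfare distribution in two-sided random matching markets,'' arXiv:2302.08599.
\item Bade, S. and J. Root (2023): ``Royal processions: Incentives, efficiency and fairness in two-sided matching,'' arXiv:2301.13037.
\item Barvinok, A. (2016): \emph{Combinatorics and Complexity of Partition Functions}, Springer.
\item Borell, C. (1982): ``Positivity improving operators and hypercontractivity,'' \emph{Mathematische Zeitschrift}, 180.
\item Gale, D. and L. Shapley (1962): ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, 69.
\item Gibbard, A. (1977): ``Manipulation of schemes that mix voting with chance,'' \emph{Econometrica}, 45.
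\item Goldberg, A., J. Hartline and A. Wright (2001): ``Competitive auctions and digital goods,'' \emph{Proceedings of SODA}.
\item Immorlica, N. and M. Mahdian (2005): ``Marriage, honesty, and stability,'' \emph{Proceedings of SODA}.
\item Kojima, F. and P. Pathak (2009): ``Incentives and stability in large two-sided matching markets,'' \emph{American Economic Review}, 99.
\item Kuwahara, K. and T. Sugano (2026): ``The limits of stability under group strategy-proofness,'' arXiv:2612.04968.
\item Lee, S. (2017): ``Incentive compatibility of large centralized matching markets,'' \emph{Review of Economic Studies}, 84.
\item Mossel, E., K. Oleszkiewicz and A. Sen (2013): ``On reverse hypercontractivity,'' \emph{Geometric and Functional Analysis}, 23.
\item P\'apai, S. (2004): ``Unique stability in simple coalition formation games,'' \emph{Games and Economic Behavior}, 48.
\item Pittel, B. (1989): ``The average number of stable matchings,'' \emph{SIAM Journal on Discrete Mathematics}, 2.
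\item Pittel, B. (1992): ``On likely solutions of a stable marriage problem,'' \emph{Annals of Applied Probability}, 2.
\item Ravindranath, S., Z. Feng, S. Li, J. Ma, S. Kominers and D. Parkes (2021): ``Deep learning for two-sided matching,'' arXiv:2107.03427.
\item Roth, A. (1982): ``The economics of matching: Stability and incentives,'' \emph{Mathematics of Operations Research}, 7.
\item Sugano, T. (2025): ``Minimizing instability in strategy-proof matching mechanism using a linear programming approach,'' arXiv:2502.12431.
\item Tropp, J. (2012): ``User-friendly tail bounds for sums of random matrices,'' \emph{Foundations of Computational Mathematics}, 12.
\end{list}}

\appendix

\section{Colorings}\label{app:color}

We first trade the $2N$ variables $\zeta_v$ for only $B$ variables. Let
\[
\mathcal B=\mathbb R[\xi_1,\dots,\xi_B]/(\xi_1^2,\dots,\xi_B^2),
\]
and let $\Ev:\mathcal B\to\mathbb R$ be linear with $\Ev(\xi^J)=(B-|J|)!/B!$ for $J\subset\{1,\dots,B\}$. Color the core agents independently and uniformly with $B$ colors, and let $D_b$ be the set of agents of color $b$. Given a set $R\subset V$ of \textbf{roots}, put $C_b=D_b\setminus R$.

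Let $\Phi$ be a polynomial in formal variables $\theta_S$, $S\subset V$. Define $\Phi^{\mathcal A}\in\mathcal A$ and $\Phi^{\mathcal B}\in\mathcal B$ by the respective substitutions
\[
\theta_S\mapsto\lambda\zeta^S\qquad\text{and}\qquad\theta_S\mapsto\sum_b\xi_bB^{|S|}\,\mathbf 1[S\subset C_b].
\]

\begin{lemma}\label{lem:color}
$\ev(\zeta^R\Phi^{\mathcal A})=\EE[\Ev(\Phi^{\mathcal B})]$, where the expectation is over colorings.
\end{lemma}

\begin{proof}
By linearity let $\Phi=\theta_{S_1}\cdots\theta_{S_k}$. Both sides vanish if $k>B$. Otherwise the left side is $1$ if $R,S_1,\dots,S_k$ are pairwise disjoint, and $0$ if not. The right side is the average, over sequences of distinct colors $b_1,\dots,b_k$, of
\[
B^{|S_1|+\dots+|S_k|}\Pr(S_i\subset C_{b_i}\text{ for all }i).
\]
This too is $1$ in the first case and $0$ in the second.
\end{proof}

We have $\lambda\Pi_z(U)=\sum_{S\subset U\cap V}\lambda\zeta^S\prod_{v\in S}(-q_{vz}X_{vz})$. So (\ref{eq:message}) can be solved in the variables $\theta_S$, modulo terms of degree above $B$, which both substitutions annihilate. Thus $\lambda$, $\lambda\zeta_v$, $X_{zu}$, $s_z$, $\kappa$ and $\lambda\Pi_z(U)$ all have counterparts in $\mathcal B$, for which we keep the same symbols. In $\mathcal B$ we have $\lambda=\sum_b\xi_b$, and the counterpart of $\lambda\Pi_z(U)$ is $\sum_b\xi_b\Pi^b_z(U)$, where
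\[
\Pi_z^b(U)=\prod_{v\in U\cap C_b}(1-Bq_{vz}X_{vz}).
\]
With $U=U_z(u)$ the recursion becomes
\begin{equation}\label{eq:colored}
X_{zu}=s_z\Big[A_z(U)+\sum_b\xi_b\big(\Pi^b_z(U)-A_z(U)\big)\Big],\qquad s_z=1+\sum_b\xi_b\mu_z^b,
\end{equation}
where
\[
\mu_z^b=\frac{BK}{N^2}\sum_{v\in C_b}\sum_{u\in V}c_{vu}X_{vu}-1 .
\]
In the last sum $v$ ranges over the side opposite to $z$. Start from $X_{zu}=A_z(U_z(u))$ and iterate (\ref{eq:colored}). Each iteration fixes one more degree, so the solution is reached after $B$ iterations.

Give $\mathcal B$ the submultiplicative norm $\|\sum_Jf_J\xi^J\|=\sum_J|f_J|(8/B)^{|J|}$. Note that $\sum_b\|\xi_b\|=8$.

\begin{lemma}\label{lem:ev}
For every $f\in\mathcal B$ we have $|\Ev f|\leq\|f\|$ and $|\Ev((1-\lambda)f)|\leq2^{-B}\|f\|$. If $\|f-1\|\leq1$ and $|J|\leq3$, then $\Ev(\xi^Jf)\geq0$.
\end{lemma}

\begin{proof}
Put $w_k=(B-k)!/B!$. Since $m(m-1)\cdots(m-k+1)\geq(m/e)^k$, we have $w_{i+k}/w_i\leq(8/B)^k$ for $i\leq3$. So $|\Ev(\xi^Jf)|\leq w_{|J|}\|f\|$ for $|J|\leq3$. This gives the first claim and, applied to $f-1$, the last. For $|J|=k<B$ we have $\Ev((1-\lambda)\xi^J)=w_k-(B-k)w_{k+1}=0$. So only the coefficient of degree $B$ contributes to $\Ev((1-\lambda)f)$, and it contributes at most $\|f\|(B/8)^B/B!\leq2^{-B}\|f\|$.
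\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:robust}a)]
Fix any instance, coloring and roots. Let $\|\cdot\|_0$ be the norm with $N^{-3}$ in place of $8/B$. Suppose that an iterate satisfies $\|X_{zu}-A_z(U_z(u))\|_0\leq1/N$ for all $z,u$. Since $0\leq A_z\leq1$ and $Bq_{vz}\leq1$, we get $\|\Pi^b_z(U)\|_0\leq(1+1/N)^N\leq e$. Also $\|\mu^b_z\|_0=O(BK)\leq N$, so $\|s_z-1\|_0\leq BN^{-2}$. The next iterate is then within $O(BN^{-2})\leq1/N$ of $A_z(U_z(u))$.

By induction $X_{zu}$, $\Pi_z^b(U)$, $s_z$ and $\kappa$ are all at most $3$ in this norm. Now use $\|\cdot\|\leq N^{3B}\|\cdot\|_0$ and apply Lemma \ref{lem:color} to the terms of (\ref{eq:potential}), with roots $\{z\}$ or $\{z,v\}$. This gives $|G_z(U)|\leq\exp(O(\log^2N))$, and the claim follows.
\end{proof}

\section{Proof of Lemma \ref{lem:robust}b)}\label{app:robust}

Put $h=1/\lceil N^{\varepsilon/2}\rceil$ and $\eta=N^{-1/2+\varepsilon/2}$, so that $q=O(h^4)$. We write $\Ot(\cdot)$ for bounds that hold up to a fixed power of $\log N$. For elements of $\mathcal B$, bounds refer to the norm. A quantity is \textbf{negligible} if it is $O(N^{-20})$. Note that $2^{-B}\leq N^{-50}$ and $e^{-B/2}\leq N^{-36}$.

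\subsection{Regular scores}

Let $\Gamma=\{h,2h,\dots,B\}$, and let $\bar x$ be $x$ rounded up to a multiple of $h$. For each color $b$ define two real matrices acting on functions $g$ on $V\times\Gamma$:
\begin{align*}
(T_bg)(z,y)&=\sum_{v\in D_b:\ x_{zv}\leq y,\ x_{vz}\leq B}Bq_{vz}\,e^{-\bar x_{vz}}\,g(v,\bar x_{vz}),\\
(Q_bg)(z,y)&=\frac BN\sum_{v\in D_b}\ \sum_{y'\in\Gamma}he^{-y'}g(v,y').
\end{align*}
In both sums $v$ is on the side opposite to $z$. We write $yQ_b$ for $Q_b$ followed by multiplication by $y$, and $\|\cdot\|_2$ for the spectral norm. The matrix $Q_b$ has dimension $2NB/h$ and entries at most $Bh/N$, so $\|Q_b\|_2=\Ot(1)$.

\begin{definition}
Scores and a coloring are \textbf{regular} if for all $z\in V$, $y\in\Gamma$ and $b$:
\begin{itemize}
\item[R1.] $\frac KN\sum_{j\in S:\,\bar x_{zj}=y}c_{zj}$ is within $h^2$ of $h$, both for $S=V$ and for $S=Y$.
\item[R2.] The number of agents of $D_b$ on each side is within $\eta N/B$ of $N/B$.
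\item[R3.] $|(T_b\mathbf 1)(z,y)-y|\leq3Bh$.
\item[R4.] $\|T_b-yQ_b\|_2\leq h$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
Random scores and a random coloring are regular with probability at least $1-\exp(-N^{\varepsilon/3})$.
\end{lemma}

\begin{proof}
We use the matrix Bernstein inequality (Tropp, 2012, Theorem 1.6), including its scalar case. If $Z_k$ are independent centered $d_1\times d_2$ matrices with $\|Z_k\|_2\leq L$, and $\sigma^2$ bounds the norms of $\sum_k\EE Z_kZ_k^\top$ and $\sum_k\EE Z_k^\top Z_k$, then
\[
\Pr\Big(\Big\|\sum_kZ_k\Big\|_2\geq s\Big)\leq(d_1+d_2)\exp\Big(-\frac{s^2/2}{\sigma^2+Ls/3}\Big).
\]
For $y\in\Gamma$ we have $\Pr(\bar x_{ij}=y)=(a_{ij}h/K)(1+O(B/K))$, and $B/K=o(h)$.

The sum in R1 has mean $h+o(h^2)$, terms $O(K/N)$ and variance $O(hK/N)$. So each condition in R1 fails with probability $\exp(-\Omega(h^3N/K))$. Each condition in R2 fails with probability $\exp(-\Omega(N^\varepsilon/B))$.

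Fix a coloring that satisfies R2. Since $q_{vz}a_{vz}a_{zv}=K^2/N$, every entry of $\EE T_b$ is $1+O(B/K)$ times the corresponding entry of $yQ_b$. Also $\sum_{y\in\Gamma}he^{-y}$ is within $h$ of $1$. So the sum in R3 has mean within $2Bh$ of $y$. Its terms and its variance are $\Ot(h^4)$, so each condition in R3 fails with probability $\exp(-1/\Ot(h^2))$.

For R4, note that $\|\EE T_b-yQ_b\|_2=\Ot(1/K)\leq h/2$. Treat the rows of men and of women separately, since they use disjoint columns. Either part of $T_b$ is a sum of independent matrices, one for each pair $(z,v)$. Such a matrix is nonzero with probability $\Ot(K^{-2})$. It then has one nonzero column, with at most $B/h$ nonzero entries of size $\Ot(q)$. So we can take $L=\Ot(qh^{-1/2})$. Both variance matrices are block diagonal, with at most $N$ summands in each block. So we can take $\sigma^2=\Ot(NK^{-2}q^2/h)=\Ot(h^3)$. A deviation of $h/2$ has probability $\exp(-1/\Ot(h))$.

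A union bound over the polynomially many conditions completes the proof.
\end{proof}

\subsection{The messages}

Fix regular scores and coloring, and at most three roots. Consider any instance that coincides with the realized one after deleting a set $E$ of at most $t$ agents. Call the agents outside $E$ \textbf{ordinary}. The messages below are those of this instance, while $T_b$ and $Q_b$ are still defined by the realized scores and weights.

\begin{lemma}\label{lem:stable}
In $\mathcal B$ the following hold.
\begin{itemize}
\item[a)] $s_M$, $s_W$ and $\kappa$ equal $1+o(1)$, and all messages have norm at most $50$.
\item[b)] If $z$ and $u$ are ordinary and $x_{zu}>B$, then $\|X_{zu}\|\leq e^{-B/2}$.
\item[c)] Every $\Pi^b_z(U)$ either has norm at most $e^{-B/2}$ or is a positive real number times $1+o(1)$. The former holds if $z$ is ordinary and $U$ contains all her possible partners.
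\end{itemize}
\end{lemma}

\begin{proof}
For ordinary $z$ choose positive numbers $x'_{zj}$ that represent her ranking and equal $x_{zj}$ for ordinary $j$. We show by induction that for the $r$th iterate of (\ref{eq:colored}) there is a function $g_r:V\times\Gamma\to\mathcal B$, with all values of norm at most $h^{1/2}$, such that
\begin{itemize}
\item[(i)] $\|X_{zu}\|\leq50$ for all $z,u$;
\item[(ii)] $\|X_{zu}\|\leq e^{-B/2}$ if $z$ is ordinary and $x'_{zu}>B$;
\item[(iii)] $\|e^yX_{zu}-1-g_r(z,y)\|\leq h^{3/4}$ if $z$ is ordinary and $\bar x'_{zu}=y\in\Gamma$.
\end{itemize}
The implied constants below do not depend on $r$.

Let $z$ be ordinary. The agents in $E$ change the exponent of $A_z$ by $O(tK/N)$. So R1 gives
\begin{equation}\label{eq:raw}
A_z(U_z(u))=e^{-y}(1+\Ot(h))\ \text{ if }\bar x'_{zu}=y\in\Gamma,\qquad A_z(U_z(u))\leq e^{1-B}\ \text{ if }x'_{zu}>B.
\end{equation}
This starts the induction with $g_0=0$. Now assume the claim up to $r$, and compute $\Pi^b_z$, $\mu_z^b$ and $s_z$ from the $r$th iterate. Put $m_{vz}=Bq_{vz}X_{vz}$, which is $\Ot(q)$ by (i).

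\medskip
\textbf{Step 1: Arbitrary products.} Take any $z$ and $U$. If $v$ is ordinary, then either $\|m_{vz}\|\leq e^{-B/2}$, or $m_{vz}$ is $1+O(h^{1/2})$ times the positive number $Bq_{vz}e^{-\bar x'_{vz}}$. Let $\alpha\geq0$ be the sum of these numbers over the ordinary $v\in U\cap C_b$ with $x'_{vz}\leq B$. The terms with $v\in E$ have total norm $\Ot(q)$. Taking logarithms gives
\[
\Pi^b_z(U)=\exp\big(-\alpha+O(h^{1/2}(1+\alpha))\big).
\]
So $\|\Pi^b_z(U)\|\leq2e^{-2\alpha/3}$, and $\Pi^b_z(U)=e^{-\alpha}(1+o(1))$ if $\alpha\leq B$. If $z$ is ordinary and $U$ contains all ordinary $v$ with $x_{zv}\leq B$, then $\alpha\geq B-1$ by R3.

\medskip
\textbf{Step 2: The factors $s_z$.} For ordinary $v$, R1 and (i)--(iii) give
\[
\frac KN\sum_uc_{vu}X_{vu}=\sum_{y\in\Gamma}he^{-y}(1+g_r(v,y))+\Ot(h^{3/4}).
\]
For $v\in E$ the left side is $O(K)$, so these agents contribute $\Ot(K/N)$ to $\mu^b_z$. Using R2,
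\[
\mu_z^b=(Q_bg_r)(z,y)+\Ot(h^{3/4}),
\]
where the first term does not depend on $y$. In particular $s_z=1+\Ot(h^{1/2})$. Together with Step 1 and (\ref{eq:raw}), this proves (i) and (ii) for the next iterate.

\medskip
\textbf{Step 3: Linearization.} Let $z$ be ordinary and $y\in\Gamma$. Let $P_b(z,y)$ be the product of $1-m_{vz}$ over the ordinary $v\in C_b$ with $x_{zv}\leq y$. By (ii), (iii) and R3 these $m_{vz}$ have total norm $\Ot(1)$, and their sum is $y+(T_bg_r)(z,y)+\Ot(h^{3/4})$. Here the terms of $T_b$ that belong to $E$ or to roots contribute only $\Ot(q)$. Since $\|(T_bg_r)(z,y)\|^2=\Ot(h)$,
\[
P_b(z,y)=e^{-y}\big(1-(T_bg_r)(z,y)+\Ot(h^{3/4})\big).
\]
Define
\[
1+g_{r+1}(z,y)=s_z\Big[1+\sum_b\xi_b\big(e^yP_b(z,y)-1\big)\Big].
\]
If $\bar x'_{zu}=y$, then $\Pi_z^b(U_z(u))$ and $P_b(z,y)$ differ only in factors with $v\in E$ or $\bar x_{zv}=y$. By R3 at $y$ and $y-h$, the corresponding $m_{vz}$ have total norm $\Ot(h)$. So $\Pi_z^b(U_z(u))=P_b(z,y)(1+\Ot(h))$. With (\ref{eq:raw}) this proves (iii) for the next iterate, with error $\Ot(h)\leq h^{3/4}$.

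Expanding the definition of $g_{r+1}$ gives
\begin{equation}\label{eq:linear}
g_{r+1}=\mathcal Sg_r+\Ot(h^{3/4}),\qquad\text{where }\mathcal S=\sum_b\xi_bS_b\text{ and }S_b=Q_b-T_b .
\end{equation}
For $z\in E$ we define $g_{r+1}(z,y)=(\mathcal Sg_r)(z,y)$, so that (\ref{eq:linear}) holds on all of $V\times\Gamma$.

\medskip
\textbf{Step 4: Contraction.} By R4, $S_b$ is within $h$ of $(1-y)Q_b$ in spectral norm. Since $\int_0^\infty e^{-y}(1-y)\,dy=0$, we have $\sum_{y\in\Gamma}he^{-y}(1-y)=O(h)$. The functions in the range of $Q_{b'}$ do not depend on $y$, so $\|Q_b(1-y)Q_{b'}\|_2=\Ot(h)$. Hence $\|S_bS_{b'}\|_2=\Ot(h)$ for all $b,b'$.

Let $k=\lceil4/\varepsilon\rceil$. The dimension is at most $N^2$, so any product of $2k$ of the matrices $S_b$ has absolute row sums at most $N\cdot\Ot(h^k)=\Ot(1/N)$. By R2 and R3 a single $S_b$ has absolute row sums $\Ot(1)$. Row sums bound the action of a real matrix on $\mathcal B$-valued functions in the supremum norm. In that norm, therefore, $\|\mathcal S\|=\Ot(1)$ and $\|\mathcal S^{2k}\|\leq8^{2k}\Ot(1/N)\leq1/2$. Since $k$ is a constant, $\sum_{j\geq0}\|\mathcal S^j\|=\Ot(1)$. Unrolling (\ref{eq:linear}) back to $g_0=0$ gives $g_{r+1}=\Ot(h^{3/4})$, which is below $h^{1/2}$.

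\medskip
This completes the induction. The lemma follows from (i), (ii) and Steps 1 and 2, applied to the solution.
\end{proof}

\subsection{Entries and margins}

Call the scores \textbf{typical} if, for both choices of the core, they are regular with all but a fraction $\exp(-N^{\varepsilon/4})$ of the colorings. By Lemma \ref{lem:regular} and Markov's inequality, the scores are typical with probability at least $1-2\exp(-N^{\varepsilon/4})$.

Fix typical scores, an instance within distance $t$ of the realized one, and a choice of the core. We evaluate every expression below by Lemma \ref{lem:color}. By the bounds in the proof of Lemma \ref{lem:robust}a), irregular colorings contribute $\exp(O(\log^2N)-N^{\varepsilon/4})$, which we can ignore. For regular colorings we use Lemma \ref{lem:stable}. By Lemma \ref{lem:ev}, a term that is $1-\lambda$ times an element of bounded norm evaluates to $O(N^{-50})$. In particular the first summand of (\ref{eq:potential}) is negligible for every $U$.

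Let $U_z^*$ be the set of all possible partners of $z$.

\begin{lemma}\label{lem:positive}
Up to negligible errors, the core entries (\ref{eq:entry}), all margins and the numbers $\ev(\kappa\zeta_zs_z\lambda\Pi_z(U_z^*))$ are nonnegative. The entries that Step 1 assigns to pairs of a core and a reserve agent are negligible.
\end{lemma}

\begin{proof}
Adding a reserve agent to $U$ does not change $\Pi_z(U)$. This gives the last claim, and shows that a core agent's margin is negligible if either of the two partners is in the reserve. Steps 2 and 3 do not affect margins, and reserve agents have margins $0$. The margin of $z$ for two core partners $u,v$ is
\[
q_{uz}q_{vz}\ev\big(\zeta_z\zeta_u\zeta_v\,\kappa s_z\,\lambda\Pi_z(U)\,X_{uz}X_{vz}\big).
\]
For this margin, and for the other two quantities in the lemma, pass to $\mathcal B$ with the agents in the leading factors $\zeta$ as roots. Expand each displayed message once by (\ref{eq:colored}) and discard multiples of $1-\lambda$. What remains is a sum of at most $B^3$ terms $\xi^Jf$ with $|J|\leq3$, where $f$ is a product of boundedly many factors of the form $\kappa$, $s$ and $\Pi^b$. By Lemma \ref{lem:stable}, either $f=O(e^{-B/2})$ or $f$ is a positive real number times $1+o(1)$. In the second case $\Ev(\xi^Jf)\geq0$ by Lemma \ref{lem:ev}.
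\end{proof}

\begin{lemma}\label{lem:sums}
For ordinary $z$ we have $r_z=1+O(\eta)$. For all $z$ we have $-O(1)\leq r_z\leq1+O(\eta)$.
\end{lemma}

\begin{proof}
Up to a negligible error,
\[
r_z=G_z(\emptyset)-G_z(U^*_z)=\ev(\kappa\zeta_zs_z)-\ev(\kappa\zeta_zs_z\lambda\Pi_z(U^*_z)).
\]
The last evaluation is $O(1)$, it is nonnegative up to a negligible error, and it is negligible for ordinary $z$. So it suffices to show that $\ev(\kappa\zeta_zs_z)=1+O(\eta)$. For a man this number is exactly $1$.

Fix a woman $w\in V_W$. We use the fact that the men's and the women's core entries have the same total. For each $z$, telescoping along her ranking gives the following identity in $\mathcal A$:
\[
\sum_uq_{zu}\zeta_z\zeta_uX_{zu}X_{uz}=\zeta_zs_z\big(\lambda-\lambda\Pi_z(U_z^*)\big)+(1-\lambda)\sum_uq_{zu}A_z(U_z(u))\,\zeta_z\zeta_us_zX_{uz}.
\]
The left side has the same sum over $V_M$ as over $V_W$. Multiply by $\lambda\kappa\zeta_w/N$ and apply $\ev$. The $O(N^2)$ terms with the factor $1-\lambda$ are negligible in total: each vanishes if $w\in\{z,u\}$, and otherwise we use the roots $\{w,z,u\}$. Hence $\ev\big(\zeta_w(Z_M-\kappa s_WZ_W)\big)$ is negligible, where
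\[
Z_M=\frac1N\sum_{z\in V_M}\lambda\zeta_z\big(\lambda-\lambda\Pi_z(U_z^*)\big)
\]
and $Z_W$ is defined in the same way.

Now pass to $\mathcal B$ with the single root $w$. The counterpart of $\lambda\zeta_z$ is $B\xi_b$ for $z\in C_b$, which has norm $8$. By R2 its average over either side is $\lambda+O(\eta)$. By Lemma \ref{lem:stable}c) the terms containing $\Pi_z$ contribute $O(t/N)$. So $Z_M$ and $Z_W$ both equal $\lambda^2+O(\eta)$. Since $1-\lambda^2=(1-\lambda)(1+\lambda)$, we may replace $\lambda^2$ by $1$. This yields $\ev(\zeta_w(1-\kappa s_W))=O(\eta)$, as required.
\end{proof}

By Lemma \ref{lem:sums} the amounts added in Step 2 are at least $-O(\eta/N)$, and $d_j=O(\eta+t/N)=O(\eta)$. So the entries from Step 3 are $O(\eta/N)$. With Lemma \ref{lem:positive}, all entries of $H$ are at least $-O(\eta/N)\geq-N^{-3/2+\varepsilon}$, and all margins are at least $-N^{-10}$. The instance is not bad.

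At the realized instance we can take $E=\emptyset$. Then, in each of the two matrices that make up $H$, all entries other than the core entries are $O(\eta/N)$ in absolute value. A core entry with $x_{zu}>B$ is negligible by Lemma \ref{lem:stable}b). This proves Lemma \ref{lem:robust}b).

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{The audit}

For a function $F$ on $\{1,2,3,4\}^k$, let $\mathcal TF(\omega)$ be its average over the points that differ from $\omega$ in every coordinate. Expectations in the next lemma are over a uniformly random point.

\begin{lemma}\label{lem:reverse}
Suppose that $F>0$ and that changing one coordinate changes $F$ by a factor of at most $2$. Then $\EE[1/\mathcal TF]\leq(\EE\sqrt F)^{-2}$.
\end{lemma}

\begin{proof}
First let $k=1$. Scale $F$ to take values in $[1/2,1]$, and let it have mean $\mu$ and variance $\sigma^2$. Then $\mathcal TF=(4\mu-F)/3\geq1/2$ has mean $\mu$ and variance $\sigma^2/9$. So
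\[
\EE\frac1{\mathcal TF}=\frac1\mu+\EE\frac{(\mathcal TF-\mu)^2}{\mu^2\,\mathcal TF}\leq\frac1\mu+\frac{2\sigma^2}{9\mu^2}.
\]
On $[1/2,1]$ we have $|\sqrt x-\sqrt y|\geq|x-y|/2$. So $(\EE\sqrt F)^2=\mu-\operatorname{Var}\sqrt F\leq\mu-\sigma^2/4$, and therefore $(\EE\sqrt F)^{-2}\geq1/\mu+\sigma^2/(4\mu^2)$. This proves the case $k=1$.

For $k>1$ write $\mathcal T=\mathcal T_1\mathcal T'$ and $\EE=\EE'\EE_1$, separating the first coordinate from the others. Both $\mathcal T'F$ and $F^*=(\EE_1\sqrt F)^2$ inherit the hypothesis. The map $f\mapsto(\EE_1\sqrt f)^2$ is concave on positive functions, being an average of geometric means. So $(\EE_1\sqrt{\mathcal T'F})^2\geq\mathcal T'F^*$. By the case $k=1$ and induction,
\[
\EE\frac1{\mathcal TF}\leq\EE'\Big[\big(\EE_1\sqrt{\mathcal T'F}\big)^{-2}\Big]\leq\EE'\frac1{\mathcal T'F^*}\leq\big(\EE'\sqrt{F^*}\big)^{-2}=\big(\EE\sqrt F\big)^{-2}.\qedhere
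\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:audit}]
Changing the agent selected from one group changes $\delta$ by at most $1$. So Lemma \ref{lem:reverse} applies to $F=2^{-\delta}$. Let $\alpha$ be the probability that $I(\omega)$ is bad, and assume that $\alpha>0$. Since $F=1$ on this event, $\EE\sqrt F\geq\alpha$. By Markov's inequality for $1/\mathcal TF$, a selection passes with probability at most $2^{-t/2}\alpha^{-2}$. The probability that it both passes and is bad is at most $\min\{\alpha,2^{-t/2}\alpha^{-2}\}\leq2^{-t/6}$.
\end{proof}

\subsection{Incentives, welfare and symmetry}

Let $\widetilde p=\frac n{2N}\EE[H^\omega]$, so that $p=(1-\gamma)\widetilde p+\gamma p^\circ$.

\begin{lemma}
The matrix $p$ defines a strategy-proof mechanism.
\end{lemma}

\begin{proof}
Each agent is selected with probability $2N/n$, so the rows and columns of $\widetilde p$ sum to $1$. Fix the groups and $\omega$. An agent who is not selected has only zero entries in $H^\omega$. A selected agent cannot affect the audit. If the audit is passed she has the potential from Lemma \ref{lem:signed}, applied to the selected members of $U$. If it is failed her entries are constant. So $\widetilde p$ is a signed mechanism. Moreover, every margin of $H^\omega$ is either $0$ or a margin of $H$ at $I(\omega)$.

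Fix any profile. By Lemmas \ref{lem:robust}a) and \ref{lem:audit}, bad instances that pass the audit contribute at most $2^{-t/6}\exp(O(\log^2N))$ in absolute value to any entry or margin of $\widetilde p$. This is negligible because $t\geq\log^3N$. So the entries of $\widetilde p$ are at least $-O(n^{-3/2+\varepsilon})$ and its margins are at least $-O(n^{-10})$. By Example \ref{ex:strict}, the entries of $\gamma p^\circ$ are at least $n^{-3/2+2\varepsilon}/2$ and its margins are at least $n^{-4}$. So for large $n$ all entries and margins of $p$ are nonnegative at every profile, and Lemma \ref{lem:local} applies.
\end{proof}

\begin{lemma}
Under $p$ every agent has expected rank at most $n^{1/2+3\varepsilon}$.
\end{lemma}

\begin{proof}
Draw scores for the whole market. For any fixed selection, Lemma \ref{lem:robust}b) shows that the expectation of $F$ over the scores is at most $2^{-t}+2\exp(-N^{\varepsilon/4})\leq2^{1-t}$. The same bound then holds for $\mathcal TF(\omega)$. So any given $\omega$ fails the audit with probability at most $2^{1-t/2}$.

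Fix an agent $i$. If $\omega$ passes and the event of Lemma \ref{lem:robust}b) occurs, then
\[
\sum_{j:\,x_{ij}>B}|H^\omega(i,j)|\leq2N^{-1/2+\varepsilon}.
\]
By Lemma \ref{lem:robust}a) all other cases contribute a negligible amount in expectation. So $i$ is matched to a partner with score above $B$ with probability $\gamma+O(n^{-1/2+\varepsilon})$ at most, and her rank in that case is at most $n$. Otherwise her rank is at most the number of $j$ with $x_{ij}\leq B$, whose expectation is at most $\beta nB/K$. Her expected rank is therefore at most
\[
\beta nB/K+O(n^{1/2+2\varepsilon})\leq n^{1/2+3\varepsilon}.\qedhere
\]
\end{proof}

Finally, draw a uniformly random relabeling from those that preserve the weights, run the mechanism on the relabeled profile, and undo the relabeling. The result is invariant under all these relabelings. It is a fixed lottery over strategy-proof mechanisms, so it is strategy-proof. These relabelings preserve the distribution of preferences, so each agent's bound on expected rank is preserved as well. Since $\varepsilon$ can be taken arbitrarily small, Theorem \ref{thm:main} follows.

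\end{document}
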